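\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Real}{\mathbb R}
\newcommand{\Zed}{\mathbb Z}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{The circular pentagram invariant of $2$-knots is zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Budney assigns to a knot $S^2\to S^4$ an element $\mu\in\Zed_2$, the degree of
a surface of circular pentagrams on the knot. His main theorem states that $\mu$
is an isotopy invariant, is additive, and is non-zero on some knot. We give a
short proof that $\mu$ is zero on every $2$-knot. This proves the first two
assertions and disproves the third, so the theorem is false as stated. The
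surface turns out to be oriented, and the Euler class of $S^2$ forces its
integer degree to vanish. For knots $S^j\to S^{j+2}$ with $j$ odd, we prove all
three assertions for the integer degree.
\end{abstract}

\maketitle

\section{Introduction}

This paper computes the invariant of $2$-knots introduced by Budney in \cite{B}.
We first recall its construction.

\begin{defn}
Write $C_k(M)$ for the space of ordered $k$-tuples of distinct points of $M$. A
\emph{round circle} in the unit sphere $S^m\subset\Real^{m+1}$ is a circle cut
out by an affine plane. Two members of a finite subset of a circle are
\emph{neighbours} if one of the arcs between them contains no other member.
\end{defn}

For a smooth embedding $f:S^2\to S^4$, let $\C_f\subset C_5(S^2)$ be the set of
$p=(p_1,\dots,p_5)$ with the following properties, indices being read modulo $5$.
\begin{enumerate}
\item The $p_i$ lie on a round circle, and $p_i,p_{i+1}$ are neighbours for
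every $i$.
\item The $f(p_i)$ lie on a round circle, and $f(p_i),f(p_{i+1})$ are neighbours
for no $i$.
\end{enumerate}
Thus $f$ takes a pentagon to a pentagram. For generic $f$ the set $\C_f$ is a
closed surface. The reversal $R(p)=(p_4,p_3,p_2,p_1,p_5)$ acts freely on it and
preserves the map $O(p)=p_5$. By definition $\mu(f)$ is the mod-$2$ degree of
$$O:\C_f/R\longrightarrow S^2 .$$

The main theorem of \cite{B}, Theorem 1.2 there, asserts that
\begin{itemize}
\item[(i)] $\mu$ is an isotopy invariant,
\item[(ii)] $\mu$ is additive under connected sum, and
\item[(iii)] $\mu(f)\neq0$ for some $f$.
\end{itemize}
The theorem cannot be proved in this form, because (iii) is false.

\begin{thm}\label{main}
For every generic $2$-knot $f$, the closed surface $\C_f/R$ has a canonical
orientation, and $O:\C_f/R\to S^2$ has degree zero. Consequently $\mu$ vanishes
on all $2$-knots. Assertions {\rm(i)} and {\rm(ii)} hold, and assertion
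{\rm(iii)} does not.
\end{thm}

The proof has two steps. First, $\C_f$ is cut out by a section of a bundle
$W\oplus W$, where $W$ has rank $4$, and $R$ exchanges the summands. Since $4$
is even, $R$ preserves orientation. Hence $\mu(f)$ is the reduction of an
integer $\nu(f)$, and $O:\C_f\to S^2$ has degree $2\nu(f)$. Second, the circle
through the five points provides a non-zero tangent vector at $p_5$. Since
$\chi(S^2)\ne0$, the degree must vanish. No knot diagrams are needed, and
neither (i) nor (ii) requires an argument of its own.

The first step is where we differ from \cite{B}, which says that $\C_f/R$
inherits no canonical orientation. In the long-knot model, Lemma 2.1 of \cite{B}
shows that reversal changes the orientation of each of the two manifolds being
intersected. These two signs cancel on the intersection. That $O$ has degree
zero on $\C_f$ itself is already stated in \cite{B}, where it is attributed to
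the reversal symmetry. The statement is correct, but the cause is the Euler
class. Assertion (iii) rests on \cite[Proposition 3.4]{B}, where the value
$\mu=1$ is read from a double-point diagram of Fox's Example 10 \cite{Fox}.
Corollary \ref{long} shows that the value is $0$. We have not determined whether
the error lies in that diagram, in the count made from it, or in the formula
applied to it.

Counts of this kind begin with Budney, Conant, Scannell and Sinha \cite{BCSS},
who expressed the Conway coefficient $c_2$ of a classical knot as a count of
quadrisecants. Flowers \cite{Fl} gave the version with five points on a circle.
The extension to higher dimensions, and the vanishing of $\mu$ on spun
$2$-knots, are in \cite{B}. The dependence on parity has a precedent in Bott's
degree-two configuration space integral \cite{Bott}. That invariant is
non-trivial for odd-dimensional knots, by Watanabe \cite{Wa}, and its
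even-dimensional analogue is zero, by Leturcq \cite{Le}. Those results concern
real-valued invariants and do not determine a mod-$2$ count.
Section \ref{remaining} shows that the pentagram degree follows the same
pattern. The proof of Theorem \ref{main} uses only standard facts about
transversality, degree and the Euler class \cite{GP,MS}.

\section{The invariant}\label{invariant}

We begin with equations for $\C_f$. Let $p\in C_5(S^m)$. Three distinct points
of a sphere are never collinear, so $p_2,p_3,p_5$ span an affine plane. Let
$N_p\subset\Real^{m+1}$ be the $(m-1)$-dimensional linear subspace orthogonal to
this plane, and $\pi_p$ the orthogonal projection onto $N_p$. The section
$$s_m(p)=\big(\pi_p(p_1-p_5),\ \pi_p(p_4-p_5)\big)\in N_p\oplus N_p$$
vanishes exactly when the five points lie on a round circle. It is transverse to
the zero section. Indeed, at a zero, moving $p_1$ alone changes only the first
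component, and does so by $\pi_p:T_{p_1}S^m\to N_p$. The kernel of this map is
the tangent line to the circle, so the map is onto. The same holds for $p_4$ and
the second component.

The neighbour relation is locally constant on the zero set of $s_m$. Conditions
(1) and (2) therefore define submanifolds $\mathcal P\subset C_5(S^2)$ and
$\mathcal A\subset C_5(S^4)$, of codimensions $2$ and $6$. Both are closed
subsets and are invariant under $R$. Writing $f_*$ for the induced map of
configuration spaces, we have $\C_f=\mathcal P\cap f_*^{-1}(\mathcal A)$. Call
$f$ \emph{generic} if $f_*|_{\mathcal P}$ is transverse to $\mathcal A$.

\begin{lem}\label{orient}
If $f$ is generic, then $\C_f$ is a surface with a canonical orientation, and
$R$ preserves this orientation.
\end{lem}

\begin{proof}
Put $W_p=N_p\oplus N_{f_*(p)}$. This defines a bundle of rank $1+3=4$ over
$C_5(S^2)$. Combine $s_2$ and $s_4\circ f_*$ into a section $s$ of $W\oplus W$,
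placing the equations for $p_1$ in the first summand and those for $p_4$ in the
second. Then $\C_f$ is open and closed in $s^{-1}(0)$. Genericity says that $s$
is transverse to zero along $\C_f$. So $\C_f$ has dimension $10-8=2$, and for
$p\in\C_f$ there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow T_p\C_f\longrightarrow T_p(S^2)^5
\xrightarrow{\ Ds\ }W_p\oplus W_p\longrightarrow0 .
\end{equation}
Give the middle term the product orientation. Orient $W_p\oplus W_p$ by using
one basis of $W_p$ in both summands. The basis does not matter, since changing
it by a matrix $A$ contributes the factor $(\det A)^2$. The sequence now orients
$\C_f$.

Reversal preserves the set $\{p_2,p_3,p_5\}$ and exchanges $p_1$ with $p_4$.
Thus $W_{Rp}=W_p$ and $s(Rp)=\tau s(p)$, where $\tau$ exchanges the two
summands. So $R$ maps the sequence \eqref{seq} at $p$ to the sequence at $Rp$.
On the middle term it permutes two-dimensional factors, which preserves
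orientation. On the right it acts by $\tau$, whose determinant is $(-1)^4=1$.
Hence it preserves orientation on the left.
\end{proof}

\begin{defn}
For generic $f$, let $\nu(f)\in\Zed$ be the degree of $O:\C_f/R\to S^2$, so that
$\mu(f)=\nu(f)\bmod2$. For arbitrary $f$, these numbers are evaluated on a
generic perturbation.
\end{defn}

The next proposition supplies the perturbations and the compactness that this
definition needs. Independence of the perturbation will follow from the
vanishing.

\begin{prop}\label{compact}
Let $f:S^2\to S^4$ be a smooth embedding.
\begin{itemize}
\item[(a)] There are generic embeddings arbitrarily $C^\infty$-close to $f$.
\item[(b)] If $f_k\to f$ in the $C^1$ topology and $p^k\in\C_{f_k}$, then a
subsequence of $p^k$ converges to a point of $\C_f$. In particular $\C_f$ is
compact.
\end{itemize}
\end{prop}

\begin{proof}
(a) Put $f_a=(f+a)/|f+a|$, where $a:\Real^3\to\Real^5$ is a small polynomial map
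of degree at most $4$. Such polynomials take arbitrary values at any five
distinct points, so $(a,p)\mapsto(f_a)_*(p)$ is a submersion on the product of
the parameter space with $\mathcal P$. By parametric transversality, $f_a$ is
generic for almost every small $a$.

(b) Let $\delta_k$ be the least distance between two entries of $p^k$. Since
$\mathcal P$ and $\mathcal A$ are closed, it suffices to rule out
$\delta_k\to0$. Suppose this happens. Pass to a subsequence in which $\delta_k$
is realised by a fixed pair of indices, one of which is $l$, and $p^k_l\to z$.
Rescale in the ambient Euclidean spaces:
$$x_i^k=\frac{p_i^k-p_l^k}{\delta_k},\qquad
y_i^k=\frac{f_k(p_i^k)-f_k(p_l^k)}{\delta_k}.$$
We may assume that each $x_i^k$ either converges to a point $x_i\in T_zS^2$ or
tends to infinity. There are at least two finite limits, and they are pairwise
distinct. If $x_i$ is finite, then $y_i^k\to y_i=Df_z(x_i)$. Otherwise
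$y_i^k\to\infty$, because the $f_k$ are uniformly bi-Lipschitz for large $k$. We
show that for large $k$ some two indices are neighbours on both circles,
contradicting (1) and (2).

Suppose the finite $x_i$ are collinear, and choose two of them, $x_u$ and $x_v$,
with none between them. For each other index $i$ the angle
$\angle x_u^kx_i^kx_v^k$ tends to zero, whether $x_i^k$ converges or tends to
infinity. If $x_u^k,x_v^k$ were not neighbours on their circle, two of these
angles would sum to $\pi$, by the inscribed angle theorem. So they are
neighbours for large $k$. As $Df_z$ is linear and injective, the same argument
applies to $y_u^k,y_v^k$.

Suppose instead that three finite $x_i$ are not collinear. The rescaled circles
then converge to the circle through these three, so all five $x_i$ are finite
and lie on that circle. Likewise the five $y_i$ lie on a circle. Two points of
such a configuration are neighbours exactly when they span an edge of its convex
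hull, and $Df_z$ preserves this property. The $x_i$ and the $y_i$ therefore have
the same neighbour relation, and this persists for large $k$.
\end{proof}

\section{Computing $\mu$ on $2$-knots}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be generic. By Lemma \ref{orient} and Proposition \ref{compact}, the map
$\C_f\to\C_f/R$ is an orientation-preserving double cover of closed oriented
surfaces. So $O:\C_f\to S^2$ has degree $2\nu(f)$.

For $p\in\C_f$, orient the circle through the $p_i$ by their cyclic order, and
take its unit tangent vector at $p_5$. This is a nowhere-zero section of
$O^*TS^2$ over $\C_f$. The Euler class of that bundle is therefore zero, and
$$0=\big\langle e(O^*TS^2),[\C_f]\big\rangle
=\chi(S^2)\cdot 2\nu(f)=4\nu(f).$$
Hence $\nu(f)=0$ and $\mu(f)=0$. Every generic perturbation of every knot thus
gives the value $0$. This proves (i) and (ii) and disproves (iii).
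\end{proof}

\subsection{Long knots}
The calculations in \cite{B} are made with long knots, so we check that the
theorem applies to that formulation too. A long knot is a smooth embedding
$g:\Real^j\to\Real^n$ with $g(x)=(x,0)$ outside a ball $D^j$ and
$g(D^j)\subset D^n$, where $D^n$ is the ball with the same centre and radius.
Let $\mathcal L^s\subset C_4(\Real^j)$ consist of the collinear quadruples in
the order $1234$, and $\mathcal L^a\subset C_4(\Real^n)$ of those in the order
$3142$. Lines may be read in either direction. The elements of
$Q(g)=\mathcal L^s\cap g_*^{-1}(\mathcal L^a)$ are the \emph{alternating
quadrisecants} of $g$.

\begin{lem}\label{convex}
Let $p\in Q(g)$.
\begin{itemize}
\item[(a)] All four $p_i$ lie in the interior of $D^j$.
\item[(b)] If $H\subset\Real^j$ and $H'\subset\Real^n$ are half-spaces with
$g^{-1}(H')=H$, then $H$ contains all of the $p_i$ or none.
\end{itemize}
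\end{lem}

\begin{proof}
No set of two or three indices is an interval in both $1234$ and $3142$. So if
$K$ and $K'$ are convex and $g^{-1}(K')=K$, then $K$ contains $0$, $1$ or $4$ of
the $p_i$. Applying this to $H$ and its complement gives (b). Applying it to the
balls shows that, unless all $p_i$ lie in $D^j$, three of them satisfy
$g(p_i)=(p_i,0)$. This is impossible, as every triple of indices has different
middle terms in the two orders. Finally, a point on $\partial D^j$ would be an
endpoint in both orders, and there is no such index.
\end{proof}

By (a), it does not matter whether one counts in $D^2$, as in \cite{B}, or in
$\Real^2$.

\begin{cor}\label{long}
For every long $2$-knot $g$, the mod-$2$ intersection number of
$g_*:\mathcal L^s/R\to C_4(\Real^4)/R$ with $\mathcal L^a/R$ is zero. This
applies in particular to Fox's Example 10.
\end{cor}

\begin{proof}
Stereographic projection extends $g$ to a smooth knot $f$ with
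$f(\infty)=\infty$, and turns round circles through $\infty$ into lines. The
cyclic order prescribed by (2) is $(5,3,1,4,2)$. So $Q(g)$ is the fibre of
$O:\C_f\to S^2$ over $\infty$, and it is compact.

Choose generic $f_k\to f$, and regular values $z_k\to\infty$ of
$O|_{\C_{f_k}}$. After composing with rotations that tend to the identity, we
may assume $z_k=\infty$ and $f_k(\infty)=\infty$. The restrictions
$g_k:\Real^2\to\Real^4$ converge smoothly to $g$ on compact sets. Their
alternating quadrisecants are transverse, and by Proposition \ref{compact}(b)
they eventually lie in any prescribed neighbourhood of $Q(g)$. For large $k$
they therefore compute the intersection number of $g$. Their number modulo $R$
has the parity of $\mu(f_k)=0$.
\end{proof}

These coordinates give a second check of the sign in Lemma \ref{orient}.
Alternating quadrisecants are the solutions of
\begin{align*}
p_2&=(1-a)p_1+ap_4, & g(p_1)&=(1-c)g(p_3)+c\,g(p_2),\\
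p_3&=(1-b)p_4+bp_1, & g(p_4)&=(1-d)g(p_2)+d\,g(p_3),
\end{align*}
with $a,b,c,d>0$, $a+b<1$ and $c+d<1$. Reversal, together with
$a\leftrightarrow b$ and $c\leftrightarrow d$, acts on the twelve scalar
unknowns by six transpositions. It also acts on the twelve scalar equations by
six transpositions. A quadrisecant and its reverse thus have the same Jacobian
determinant.

\section{The remaining cases of even codimension}\label{remaining}

Let $j\ge1$, and let $n-j\ge2$ be even. Consider a smooth family of knots
$f:B\to\Emb(S^j,S^n)$, where $B$ is closed and oriented of dimension $2(n-j-2)$.
For $n=j+2$ we take $B$ to be a point. Define
$\C_f\subset B\times C_5(S^j)$ by (1) and (2).

The proofs in Section \ref{invariant} apply unchanged. The bundle $W$ now has
the even rank $n+j-2$, and $R$ preserves the orientation of $(S^j)^5$ because it
is a product of two transpositions. For a generic family, $\C_f/R$ is therefore
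a closed oriented $j$-manifold, and $O$ has a degree $\nu(f)\in\Zed$. A homotopy
between generic families can be made generic by using the perturbation
$t(1-t)a$ in Proposition \ref{compact}(a), where $t\in[0,1]$ is the time
parameter. It then yields a compact oriented cobordism over $S^j$. So $\nu$ is
defined for all families and is a homotopy invariant.

\begin{thm}\label{general}
If $j$ and $n$ are even, then $\nu=0$. If $j$ is odd, then
$\nu:\pi_0\Emb(S^j,S^{j+2})\to\Zed$ is an additive isotopy invariant, and it is
non-zero on the $j$-dimensional spun trefoil.
\end{thm}

The first statement disproves the surjectivity conjecture
\cite[Conjecture 4.2]{B} whenever $j$ and $n$ are both even. The second is the
odd-dimensional form of (i)--(iii).

\begin{proof}
For even $j$ we have $\chi(S^j)=2$, and the proof of Theorem \ref{main} applies.

Now let $j$ be odd and $n=j+2$. Invariance was shown above. Keeping track of
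signs in the proof of Corollary \ref{long} shows that, for a long knot $g$, the
number $\nu(g)$ is the algebraic count of $Q(g)/R$ after a small perturbation.
Form a connected sum by placing the two knotted balls on opposite sides of a
hyperplane. By Lemma \ref{convex}, its set of alternating quadrisecants is the
disjoint union of those of the summands, and near each part the equations are
those of the corresponding summand. So $\nu$ is additive.

For non-triviality we use one result from \cite[Section 6]{BCSS}: a generic long
knot in $\Real^3$ has finitely many alternating quadrisecants, all transverse,
and their signed count up to reversal is $c_2$. A generic long trefoil
$h=(h_1,h_2,h_3)$ thus has an odd number of them. This settles $j=1$.

For $j\ge3$, translate $h$ so that its knotted ball lies in the positive
half-space. Then $h_1(r)>0$ for $r>0$, and $h(r)=(r,0,0)$ near $r=0$. The spun
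knot is
$$g(r\theta)=\big(h_1(r)\theta,\,h_2(r),\,h_3(r)\big),
\qquad r\ge0,\ \theta\in S^{j-1}.$$
Let $p\in Q(g)$. Since $g(p_1)$ lies between $g(p_2)$ and $g(p_3)$, the vector
$p_1$ is a positive linear combination of $p_2$ and $p_3$. If the line through
the $p_i$ missed the origin, $p_1$ would lie between $p_2$ and $p_3$, which it
does not. So the line passes through the origin, and by Lemma \ref{convex}(b)
the $p_i$ lie on one open ray. Hence $Q(g)/R$ consists of one sphere
$\{(r_1\theta,\dots,r_4\theta):\theta\in S^{j-1}\}$ for each alternating
quadrisecant $r_1<\dots<r_4$ of $h$.

Along such a sphere, the linearised equations split into those for $h$, which
are invertible, and a part in the directions $\theta^\perp$. To describe the
latter, let $t_i$ be an affine coordinate of $h(r_i)$ on the line through these
four points, and put $c_i=h_1(r_i)/r_i>0$. The derivative of $g$ at $r_i\theta$
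multiplies $\theta^\perp$ by $c_i$. So this part is
$M\otimes\mathrm{id}_{\theta^\perp}$, where
$$M:\Real^2\to\Real^4/\big\langle(1,1,1,1),(t_1,t_2,t_3,t_4)\big\rangle,
\qquad M(\alpha,\beta)=\big(c_i(\alpha+\beta r_i)\big)_{i}.$$
We have $M(0,1)=0$, since $c_ir_i=h_1(r_i)$ is an affine function of $t_i$. If
also $M(1,0)=0$, write $t_1=(1-\lambda)t_3+\lambda t_2$ with $0<\lambda<1$. Then
$$r_1=\frac{c_1r_1}{c_1}
=\frac{(1-\lambda)c_3r_3+\lambda c_2r_2}{(1-\lambda)c_3+\lambda c_2}\ge r_2,$$
a contradiction. So $M$ has rank one.

The kernel of the linearisation is therefore the tangent bundle of the sphere,
and its cokernel is isomorphic to $TS^{j-1}$. A cleanly cut-out component
contributes the Euler number of its cokernel bundle, here
$\pm\chi(S^{j-1})=\pm2$. There is an odd number of components, so
$\nu(g)\equiv2\pmod4$.
\end{proof}

\end{document}
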